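\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\pos}[1]{(#1)_+}
\DeclareMathOperator{\Var}{Var}
\newcommand{\heading}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\setlist[enumerate]{topsep=4pt,itemsep=3pt,parsep=0pt,leftmargin=*}

\title{A Short Proof of $O(n\log n)$ Expected Comparisons for Shellsort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du and Wan proved that Shellsort with suitable random gaps makes $O(n\log n)$ expected comparisons on every input. We give a short elementary proof of their theorem. Our gaps alternate between fixed primes and random integers, and the analysis reduces to the variance of one sum of pairwise independent variables.
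\end{abstract}

\section{Introduction}
Shellsort~\cite{shell,knuth} sorts an array of $n$ keys in a series of passes, each governed by a positive integer called its \emph{gap}. The positions in one residue class modulo $h$ form an \emph{$h$-chain}. The pass with gap $h$ runs insertion sort on every $h$-chain, after which the array is called \emph{$h$-sorted}. The gaps decrease from pass to pass, and the last one is $1$. The last pass guarantees a sorted output, and the earlier passes are there to leave it little work.

Can the gaps be chosen so that $O(n\log n)$ comparisons suffice on average? The question appears in Sedgewick's survey~\cite{sedsurvey}, and a lower bound of Jiang, Li, and Vit\'anyi~\cite{jlv} shows that such a sequence must have $\Theta(\log n)$ gaps. Du and Wan~\cite{duwan} recently answered it in a strong form: with random gaps, the bound holds in expectation for each individual input. Pang~\cite{pang1,pang2} and Yu~\cite{yu} have given other proofs.

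The proof of Du and Wan combines a Frobenius-type bound with a count of the solutions of a Diophantine equation. The other proofs use Fourier analysis and the large sieve. We replace these tools by the fact that a random affine function modulo a prime takes pairwise independent values. Apart from elementary probability, our proof of the main theorem quotes only Bertrand's postulate.

Let $C(H,A)$ count all key comparisons, successful or not, that Shellsort with gap sequence $H$ makes on the permutation $A\in\Sn$. The following is Theorem~1.1 of~\cite{duwan}, with a different distribution and explicit constants.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $H$ be the random gap sequence of Section~\ref{sec:schedule}. Then $H$ is always strictly decreasing, has at most $2\log_2 n$ gaps, and ends in $1$, so it sorts all inputs. With $c_0\triangleq 50000$,
\[
   \max_{A\in\Sn}\ \E_H C(H,A)\le c_0\,n\log_2 n .
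\]
\end{theorem}

We have not optimized $c_0$. The two other results of Du and Wan follow from this statement alone. Let $\overline C(H)$ be the mean of $C(H,A)$ over all $A\in\Sn$.

\begin{corollary}\label{cor:fixed}
For each $n\ge2$, some deterministic sequence $H_n$ of at most $2\log_2 n$ gaps has $\overline C(H_n)=\Theta(n\log n)$.
\end{corollary}

\begin{theorem}[Finding a sequence]\label{thm:construct}
A randomized algorithm takes $n\ge2$ and $\delta\in(0,1)$, runs in time polynomial in $n$ and $\log(1/\delta)$, and returns a strictly decreasing sequence $H$ of at most $2\log_2 n$ gaps ending in $1$. With probability at least $1-\delta$, its output satisfies $\overline C(H)\le(2c_0+2)\,n\log_2 n$.
\end{theorem}

\subsection{Prime and Random Gap Schedule}\label{sec:schedule}
Put $p_0\triangleq2$, and for $j\ge1$ let $p_j$ be the least prime greater than $2p_{j-1}$. Bertrand's postulate states that $(N,2N]$ contains a prime for every integer $N\ge1$~\cite[Theorem~418]{hw}. Hence
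\begin{equation}\label{eq:ratio}
                 2p_{j-1}<p_j<4p_{j-1}.
\end{equation}
Let $r$ be the largest index with $p_r\le n$. For $j=r,r-1,\ldots,0$, \emph{scale $j$} consists of two passes.
\begin{enumerate}
\item \textbf{Prime gap.} The first pass has gap $p_j$.
\item \textbf{Random gap.} The second pass has gap $g_j$. For $j\ge1$ this is a uniformly random integer with $p_j-p_{j-1}<g_j<p_j$, independent of the other draws. At the last scale, $g_0\triangleq1$.
\end{enumerate}
For $j\ge1$, \eqref{eq:ratio} gives $p_j>g_j>p_j/2>p_{j-1}$, so $H=(p_r,g_r,\ldots,p_0,g_0)$ is strictly decreasing. Since $2^{r+1}\le p_r\le n$, there are $r+1\le\log_2 n$ scales. Table~\ref{tab:schedule} gives an example.

\begin{table}[htb]
\centering\small
\begin{tabular}{l|ccccccccc}
$p_j$ & 797 & 397 & 197 & 97 & 47 & 23 & 11 & 5 & 2\\ \hline
range of $g_j$ & 401--796 & 201--396 & 101--196 & 51--96 & 25--46 & 13--22 & 7--10 & 4 & 1
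\end{tabular}
\caption{The nine scales used for $n=1000$, executed from left to right.}
\label{tab:schedule}
\end{table}

\subsection{Technical Overview}\label{sec:overview}
\heading{Strays and comparison cost.}
Cut the array between two adjacent positions, and call a key a \emph{stray} if it belongs on the other side of the cut. If every cut has $O(h)$ strays, a pass with gap $h$ costs $O(n)$. It is therefore enough to fix one cut and show that it has $O(p_j)$ expected strays at scale $j$.

\heading{Cancellation in a pass.}
The two sides of the cut hold equally many strays. Sorting a chain cancels its left strays against its right strays until one side runs out. So a pass removes most strays if those on each side are spread evenly over the chains.

\heading{Even spreading from a prime gap.}
Suppose that the array is $p$-sorted, with $\mu p$ strays on each side. In each $p$-chain the strays occupy the positions nearest to the cut. A $g$-chain with $g<p$ visits the $p$-chains in an arithmetic progression modulo $p$. For a random progression, the times of the visits to different $p$-chains are pairwise independent. A typical $g$-chain therefore collects at least $\mu-O(\sqrt\mu)$ strays on each side, and the $g$-pass leaves at most $(p-g)\mu+O(p\sqrt\mu)$ on each side. Measured against the next prime, this replaces $\mu$ by $\mu/2+O(\sqrt\mu)$, so the expectation of $\mu$ stays bounded.

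The estimate treats strays at all distances from the cut together. We need no bound on the length of an inversion and no division of distances or frequencies into ranges. We also do not need the classical lemma that a pass preserves sortedness at earlier gaps.

\subsection{Related Work}\label{sec:related}
\heading{Proofs of the optimal bound.}
Du and Wan~\cite{duwan} use three fixed and eight random gaps per scale, with squared displacement as the potential. They treat long, short, and intermediate inversions separately, the last by counting representations $d=kh+(k+1)g$ and routing inversion weight along them. Independently, Pang~\cite{pang1} uses up to four gaps per scale and proves a square-root drift for the absolute displacement, one rank threshold at a time. That proof splits the error into dyadic layers and frequency bands and applies the large sieve. A variant with two gaps per scale appears in~\cite[Section~3]{pang2}.

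Yu~\cite[Theorem~1.3]{yu} proves, also through the large sieve, that fixed gaps followed by a random gap of comparable size contract the squared displacement whenever these gaps have no common factor. This covers a prime followed by a smaller random gap. Our contribution is thus the elementary proof that such a pair makes progress (Lemmas~\ref{lem:spread} and~\ref{lem:drift}). The papers of Pang and Yu contain further results on restricted gaps, pass budgets, and deterministic constructions, which we do not reprove.

\heading{Ideas taken from earlier work.}
The plan of following fixed passes by random ones, and restoring a bound on a potential at every scale, is that of Du and Wan. Lemma~\ref{lem:cost}(ii) repeats their charging argument, a relative of the Diaconis--Graham inequality~\cite{dg}. Working at one cut is the idea behind the zero-one principle~\cite{knuth}. The stray count, its behavior under a pass, and its sum over the cuts are all used in~\cite{pang1,yu}. Pairwise independence of affine functions is familiar from Carter and Wegman~\cite{cw} and from Chor and Goldreich~\cite{cg}. Prime gaps also occur in~\cite{pang2}, in a different role: there the input is uniformly random, and averaging over the prime makes two given positions unlikely to share a chain.

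\heading{Earlier bounds and variants.}
Pratt's gaps~\cite{pratt} cost $O(n\log^2n)$ in the worst case. Every fixed sequence has an input costing $\Omega(n(\log n/\log\log n)^2)$~\cite{poonen,ps}, so Theorem~\ref{thm:main} requires randomness. Yao~\cite{yao} and Janson and Knuth~\cite{jk} analyzed the average cost of three passes. Goodrich~\cite{goodrich} reached $O(n\log n)$ with a variant that compares keys along random matchings instead of sorting chains.

\section{Analysis of the Gap Schedule}\label{sec:analysis}
This section contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}. Positions and ranks run from $1$ to $n$, and $A_i$ is the rank of the key at position $i$. A pass with gap $h$ turns $A$ into $P_hA$ and makes $C_h(A)$ comparisons. We write $\pos{z}\triangleq\max\{z,0\}$.

A \emph{cut} is an integer $t$ with $1\le t<n$. The key at position $i$ is a \emph{left stray} for this cut if $i\le t<A_i$, and a \emph{right stray} if $A_i\le t<i$. Since $A$ is a permutation, the two kinds are equally numerous. Their common number $m_t(A)$ is our potential. When $A$ and $t$ are fixed, $L_\Gamma$ and $R_\Gamma$ denote the numbers of left and right strays in a chain $\Gamma$. A sum over $\Gamma\bmod h$ runs over the $h$ chains of gap $h$.

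\subsection{Properties of the Potential}\label{sec:pass}
\begin{lemma}\label{lem:cost}
Let $A\in\Sn$ and $1\le h\le n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At each cut, $m_t(P_hA)=m_t(A)-\sum_{\Gamma\bmod h}\min\{L_\Gamma,R_\Gamma\}$. In particular, no pass increases $m_t$.
\item $C_h(A)\le n+\frac4h\sum_t m_t(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Sorting $\Gamma$ does not change
\[
   L_\Gamma-R_\Gamma=\#\{i\in\Gamma:i\le t\}-\#\{i\in\Gamma:A_i\le t\}.
\]
A sorted chain cannot contain strays of both kinds, since they would be out of order. After the pass, $\Gamma$ therefore has $\pos{L_\Gamma-R_\Gamma}=L_\Gamma-\min\{L_\Gamma,R_\Gamma\}$ left strays. Sum over $\Gamma$.

(ii) The pass makes one comparison for each pair $i<j$ in a common chain with $A_i>A_j$, and at most $n$ others. Such a pair has $j-i<(A_i-i)+(j-A_j)$, so
\[
          j-i<2(A_i-i)\qquad\text{or}\qquad j-i<2(j-A_j).
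\]
Since $j-i$ is a positive multiple of $h$, each $i$ begins at most $2\pos{A_i-i}/h$ pairs of the first kind, and each $j$ ends at most $2\pos{j-A_j}/h$ pairs of the second kind. This gives at most $\frac2h\sum_i|A_i-i|$ pairs. The key at $i$ is a stray for exactly $|A_i-i|$ cuts, so $\sum_i|A_i-i|=2\sum_t m_t(A)$.
\end{proof}

\subsection{Spreading Strays over the Chains}\label{sec:spread}
\begin{lemma}\label{lem:spread}
Let $p\le n$ be prime and let $A$ be $p$-sorted. Fix a cut $t$ and put $\mu\triangleq m_t(A)/p$. Then
\[
     \sum_{g=1}^{p-1}\ \sum_{\Gamma\bmod g}\pos{\mu-R_\Gamma}\le\frac{p^2\sqrt\mu}{2},
\]
and the same bound holds with $L_\Gamma$ in place of $R_\Gamma$.
\end{lemma}
\begin{proof}
For $x\in\F_p$, let $b_x$ be the number of right strays at positions congruent to $x$, so that $\sum_x b_x=\mu p$. Their $p$-chain is sorted, so these strays fill its first $b_x$ positions after the cut. That is,
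\begin{equation}\label{eq:run}
  \text{every integer in $(t,\,t+b_xp]$ congruent to $x$ is the position of a right stray.}
\end{equation}
For $u,v\in\F_p$ define
\[
     Z(u,v)\triangleq\sum_{x\in\F_p}\#\{k\in\mathbb Z:\ 1\le k\le b_x,\ \ k\equiv ux+v\!\!\pmod p\}.
\]

\heading{The variance of $Z$.}
Let $(u,v)$ be uniform on $\F_p^2$. The residues $ux+v$, for $x\in\F_p$, are uniform and pairwise independent, because exactly one affine function takes prescribed values at two given points. The term of $Z$ indexed by $x$ depends only on $ux+v$. It equals $\lfloor b_x/p\rfloor$ plus a Bernoulli variable whose mean is the fractional part of $b_x/p$. Thus the term has mean $b_x/p$ and variance at most $b_x/p$. Adding the terms gives $\E Z=\mu$ and $\Var Z\le\mu$. Hence $\E\pos{\mu-Z}=\frac12\E|Z-\mu|\le\frac12\sqrt\mu$, or equivalently
\begin{equation}\label{eq:deficit}
     \sum_{u,v\in\F_p}\pos{\mu-Z(u,v)}\le\frac{p^2\sqrt\mu}{2}.
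\end{equation}

\heading{Comparing a chain with $Z$.}
Take $1\le g<p$ and a $g$-chain $\Gamma$, and let $i$ be the integer in $(t-g,t]$ that represents its residue class modulo $g$. In $\F_p$ put
\[
                 u\triangleq g^{-1},\qquad v\triangleq-ig^{-1}.
\]
If a pair $(x,k)$ is counted by $Z(u,v)$, then
\[
        i+kg\equiv x\pmod p\qquad\text{and}\qquad t<i+kg\le t+b_xp.
\]
By~\eqref{eq:run}, position $i+kg$ holds a right stray, and this position lies in $\Gamma$. It determines both $k$ and $x$, so $R_\Gamma\ge Z(u,v)$.

Different pairs $(g,\Gamma)$ give different pairs $(u,v)$. Indeed, $u$ determines $g$, and then $v$ determines $i$, which ranges over fewer than $p$ consecutive integers. The bound for right strays now follows from~\eqref{eq:deficit}.

For left strays, apply this bound to the permutation $i\mapsto n+1-A_{n+1-i}$ at the cut $n-t$. The reflection preserves $p$-sortedness, permutes the $g$-chains, and exchanges the two kinds of strays.
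\end{proof}

\subsection{Contraction and Total Cost}\label{sec:finish}
\begin{lemma}\label{lem:drift}
Let $1\le j\le r$ and let $A$ be a fixed $p_j$-sorted permutation. Fix a cut $t$ and put $\mu\triangleq m_t(A)/p_j$. Then
\[
        \E_{g_j}\,m_t(P_{g_j}A)\le\Bigl(\frac\mu2+32\sqrt\mu\Bigr)p_{j-1}.
\]
\end{lemma}
\begin{proof}
Write $p\triangleq p_j$ and $q\triangleq p_{j-1}$. Since $\min\{L,R\}\ge\mu-\pos{\mu-L}-\pos{\mu-R}$ for all $L,R$, Lemma~\ref{lem:cost}(i) gives, for each $1\le g<p$,
\[
   m_t(P_gA)\le(p-g)\mu+\sum_{\Gamma\bmod g}\bigl(\pos{\mu-L_\Gamma}+\pos{\mu-R_\Gamma}\bigr).
\]
The difference $p-g_j$ is uniform on $\{1,\ldots,q-1\}$ and has mean $q/2$. The sums on the right are nonnegative, and by Lemma~\ref{lem:spread} their total over all $g<p$ is at most $p^2\sqrt\mu$. Therefore
\[
   \E_{g_j}\,m_t(P_{g_j}A)\le\frac{q\mu}{2}+\frac{p^2\sqrt\mu}{q-1}.
\]
Finally, $p<4q$ and $q-1\ge q/2$ give $p^2/(q-1)\le32q$.
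\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The order and number of the gaps were checked in Section~\ref{sec:schedule}. Fix the input, let $A^{(j)}$ be the array entering scale $j$, and put $K\triangleq64^2$. We show by downward induction on $j$ that
\begin{equation}\label{eq:budget}
              \E\,m_t(A^{(j)})\le Kp_j\qquad\text{for every cut }t.
\end{equation}
For $j=r$ this holds because $m_t\le n<p_{r+1}<4p_r$. Assume it for some $j\ge1$. The array $B\triangleq P_{p_j}A^{(j)}$ is $p_j$-sorted and independent of $g_j$. By Lemma~\ref{lem:cost}(i), $\mu\triangleq m_t(B)/p_j$ satisfies $\E\mu\le K$, and hence $\E\sqrt\mu\le\sqrt K$. Applying Lemma~\ref{lem:drift} conditionally on $B$ completes the induction:
\[
       \E\,m_t(A^{(j-1)})\le\Bigl(\frac K2+32\sqrt K\Bigr)p_{j-1}=Kp_{j-1}.
\]

By~\eqref{eq:budget} and Lemma~\ref{lem:cost}(i), both passes of scale $j$ start from arrays with $\E\,m_t\le Kp_j$ at every cut. Their gaps are $p_j$ and $g_j\ge p_j/2$, also when $j=0$. Lemma~\ref{lem:cost}(ii) bounds their expected costs by $(1+4K)n$ and $(1+8K)n$. There are at most $\log_2n$ scales, and $2+12K=49154\le c_0$.
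\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Averaging Theorem~\ref{thm:main} over $A$ gives $\E_H\overline C(H)\le c_0n\log_2n$, so some realization $H_n$ meets this bound. For the lower bound, every comparison sort needs at least $\log_2 n!$ comparisons on average over $\Sn$~\cite[Section~5.3.1]{knuth}.
\end{proof}

\section{Finding a Fixed Gap Sequence}\label{sec:construct}
Du and Wan choose their gaps one at a time, by estimating a potential on random test inputs. Selection by sampling also appears in~\cite{yu}. Here it suffices to test complete sequences by their comparison counts.

\heading{Selection algorithm.}
Put $\ell\triangleq\lceil\log_2(3/\delta)\rceil$ and $N\triangleq n^4\lceil\log_2(6\ell/\delta)\rceil$.
\begin{enumerate}
\item Draw $\ell$ sequences from the schedule of Section~\ref{sec:schedule} and $N$ uniform permutations, all independently.
\item Run each sequence on each permutation, and return a sequence with the least total number of comparisons.
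\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
By Markov's inequality, each candidate has $\overline C(H)\le2c_0n\log_2n$ with probability at least $1/2$. So the probability that none does is at most $2^{-\ell}\le\delta/3$.

A run has at most $n$ passes, so its cost lies in $[0,n^3]$. Hoeffding's inequality~\cite{hoeffding} states that an average of $N$ independent variables in $[0,b]$ differs from its expectation by more than $a$ with probability at most $2e^{-2Na^2/b^2}$. Thus the sample mean of a given candidate differs from $\overline C(H)$ by more than $n$ with probability at most $2e^{-2N/n^4}\le\delta/(3\ell)$. Outside events of total probability at most $2\delta/3$, the output therefore satisfies $\overline C(H)\le2c_0n\log_2n+2n$.

It remains to sample with fair bits. The sequences and permutations require at most $M\triangleq(\ell+N)n$ uniform choices, each among at most $n$ values. Make each choice by rejection sampling, where one attempt succeeds with probability at least $1/2$. If some choice fails $\lceil\log_2(3M/\delta)\rceil$ times, stop and return any realization of the schedule. This adds at most $\delta/3$ to the failure probability. The primes up to $n$ can be found by trial division, so the whole algorithm runs in time polynomial in $n$ and $\log(1/\delta)$.
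\end{proof}

\section*{Declaration of AI use}
An AI system found the argument and wrote this paper. The proofs have not been refereed or formally verified.

\end{document}
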